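\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\fc}{\mathcal F}
\newcommand{\gp}{\gamma_+}
\newcommand{\gm}{\gamma_-}
\newcommand{\kb}{\bar\kappa}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}

\title{\textsc{Control and Stopping for a Diffusion\\ with Unobserved Bernoulli Gain}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a problem that combines filtering, control and stopping. A Brownian particle is steered by a bounded control whose direction of action is an unobserved Bernoulli variable. The controller pays $c>0$ per unit of time, and a convex cost $k$ of the terminal distance from the origin. For every $k$ with log-concave derivative, we express the value function and an optimal strategy through one scalar differential equation. The solution covers every initial position when the two directions are equally likely, and all positions and priors outside a bounded set.

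Without stopping, the optimal law for these dynamics is known to be \emph{certainty-equivalent}: push at full speed in the direction believed to lead to the origin. We prove that, with stopping, this law is optimal everywhere if and only if a scalar test is passed. In that case our solution covers all positions and priors. Otherwise there is an open set of initial conditions from which every optimal strategy must, with positive probability, push \emph{away} from the origin. For $k(x)=\alpha|x|$ this happens exactly when $1<\alpha/c<\pi^2/4$. For $k(x)=x^2$ it happens exactly when $c$ exceeds a critical value, which lies in $[0.28,\,4/11]$.
\end{abstract}

\section{Introduction}

Consider the controlled process
\[
 X(t)=x+B\int_0^t u(r)\,dr+W(t),\qquad 0\le t<\infty .
\]
The controller chooses $u(t)\in[-1,1]$ and observes $X$, but observes neither the Brownian motion $W$ nor the gain $B\in\{-1,1\}$. The direction in which the control pushes can therefore be learned only by using it. The controller also chooses a stopping time $\tau$, and seeks to minimize
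\[
 \ex\big[k(X(\tau))+c\tau\big].
\]

With $u\equiv1$, this is the problem of Gaitsgori and Karatzas \cite{GK}. With $B$ known, it is a bounded-control relative of the problem of Bene\v s, Gaitsgori and Karatzas \cite{BGK}. The long-term goal announced in \cite{GK} is a ``triple'' problem of control, filtering and stopping, in which the hidden variable is a parameter of the dynamics and the cost depends on the observed state. We solve such a problem here.

The natural guess is to push toward the origin according to the current estimate of $B$, and to stop optimally. We determine exactly when this guess is right. When it is wrong, and the prior is fair, an optimal strategy has the following form. There are two thresholds $x_*<z_*$. For $|x|\le x_*$ one stops, and for $|x|\ge z_*$ one follows the natural guess. In between, one begins by pushing at full speed in the direction believed to lead \emph{away} from the origin.

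The reason is that the sign of the control also determines how position and information move together. Pushing toward the origin makes the particle end up either close and well understood, or distant and poorly understood. Pushing away makes it end up either close and poorly understood, in which case one quits, or distant and well understood, in which case the information is useful. The option to stop can make the second pairing worth its price.

The results have two limitations. The control is bounded, and carries no running cost of its own. Also, when certainty equivalence fails, there remains a bounded set of initial conditions, all with unequal prior probabilities, where we obtain only a lower bound on the value and a monotonicity property of the stopping region.

\smallskip
\noindent\emph{Related Work.} The dynamics are those of Bene\v s, Karatzas and Rishel \cite{BKR}. For a discounted quadratic cost and no stopping, they proved that the certainty-equivalent law is optimal in a wide-sense class of controls. Karatzas and Ocone treated more general costs \cite{KO92} and a finite horizon \cite{KO93}. In \cite{KO02}, the closest predecessor of this paper, they added discretionary stopping, with running and terminal costs that increase with distance from the origin. For a known gain they showed that pushing toward the origin remains optimal. For an unknown gain they obtained lower bounds on the stopping region. We know of no later solution of that case, nor of an earlier proof that stopping can destroy certainty equivalence in this model. General Bayesian control problems with drift uncertainty are characterized through viscosity solutions in \cite{CKM}. Explicitly solved triple problems, such as \cite{CGG,DS,EK}, penalize an error in testing, detecting or estimating the hidden variable.

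When $|u|=1$ our model is a continuous-time version of Feldman's two-armed bandit \cite{Fel}, with arms of drifts $B$ and $-B$. Certainty equivalence is then the myopic rule; see \cite{CLZ} for its optimality over a fixed horizon. Our method draws on the biconcave functions used for switching between two Brownian motions by Mandelbaum, Shepp and Vanderbei \cite{MSV}, and for martingale transforms by Burkholder \cite{Bur}. The geometry we find is, in the language of \cite{SVZ,VZ}, a ``herringbone'' attached to a domain of bilinearity. The selection of the boundary by its behavior at infinity is akin to Peskir's maximality principle \cite{Pes}. Lemma \ref{lem:mono} adapts an argument of \cite{GK}.

\smallskip
\noindent\emph{Preview.} The argument has four steps. First, we give the controller a free auxiliary signal, which reduces lower bounds to a convexity condition along the two diagonals of the position--information plane. Secondly, we construct a curve of candidate stopping points, and attach to each point a function that is tangent to the obstacle there. Thirdly, we follow these functions in from infinity. Log-concavity forces any new contact with the obstacle to occur on the axis of complete ignorance. Finally, if no such contact occurs, certainty equivalence holds; if one does, it creates a diamond in which certainty equivalence fails.

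\smallskip
\noindent\emph{Organization.} Section \ref{sec:model} states the model, and Section \ref{sec:filter} proves the verification result. Section \ref{sec:curve} constructs the boundary. Sections \ref{sec:structure} and \ref{sec:back} contain the main results, Theorems \ref{th:main} and \ref{th:test}. Examples and open problems follow in Sections \ref{sec:examples} and \ref{sec:open}.

\section{Model}\label{sec:model}

Fix $x\in\R$ and $p\in(0,1)$, and put $y\coloneqq\frac12\log\frac p{1-p}$. An \emph{admissible system} consists of a probability space with a filtration $\mathbb F=\{\fc(t)\}$ satisfying the usual conditions, a random variable $B$ with $\pr(B=1)=p=1-\pr(B=-1)$, an $\mathbb F$-progressive process $u$ with values in $[-1,1]$, a continuous $\mathbb F$-adapted process $X$, and an $\mathbb F$-stopping time $\tau$. We require the following.
\begin{enumerate}[label=\textbf{(S\arabic*)},leftmargin=4em]
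\item $W(t)\coloneqq X(t)-x-B\int_0^tu(r)\,dr$ is a standard Brownian motion of the filtration $\{\fc(t)\vee\sigma(B)\}$.\label{S1}
\item $\ex[B\mid\fc(t)]=\tanh Y(t)$, where $Y(t)\coloneqq y+\int_0^tu(r)\,dX(r)$.\label{S2}
\end{enumerate}
Condition \ref{S2} is the Bayes formula. It says that $\mathbb F$ carries no information about $B$ beyond that supplied by the observations, and it is automatic when $\mathbb F$ is generated by $X$. This is the wide-sense formulation of \cite{BKR}, written under the physical measure. The cost of a system and the value function are
\[
 J\coloneqq\ex\big[k(X(\tau))+c\tau\big],\qquad V(x,y)\coloneqq\inf J,
\]
with $J=\infty$ if $\ex[\tau]=\infty$. Our standing assumptions are (A1) and (A3) of \cite{GK}:
\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=4em]
\item $k:\R\to[0,\infty)$ is even, convex, and of class $C^2$ on $(0,\infty)$.
\item On $(0,\infty)$ we have $k'>0$, and $r\coloneqq k''/k'$ is non-increasing.\label{A2}
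\end{enumerate}
They cover the costs $\alpha|x|^\beta$ with $\beta\ge1$, and $\alpha e^{\lambda|x|}$.

A system is \emph{certainty-equivalent} if $|u|=1$ and $uXY\le0$ for almost every $t<\tau$, almost surely. We say that \emph{certainty equivalence holds at $(x,y)$} if the infimum of $J$ over such systems equals $V(x,y)$.

We make three reductions. Replacing $k$ by $k/c$, \emph{we take $c=1$ until Section \ref{sec:examples}}. Next, changing the signs of $(X,u)$ or of $(B,u)$ shows that $V$ is even in each variable, so we take $x\ge0$. We may then suppose that $\tau\le\tau_0\coloneqq\inf\{t:X(t)=0\}$, because continuing past $\tau_0$ strictly increases any finite cost. Finally, if $k'\le1$, the inequalities $k(X(\tau))\ge k(x)+k'(x)(X(\tau)-x)$ and $\ex[X(\tau)-x]\ge-\ex[\tau]$ give $V=k$. \emph{We assume from now on that $\sup k'>1$.}

\section{Filtering and Verification}\label{sec:filter}

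It is convenient to use the obstacle $\Psi$ and, for any function $Z$, the transform $\varphi_Z$ given by
\[
 \Psi(x,y)\coloneqq k(x)\cosh y+y\sinh y,\qquad
 \varphi_Z(x,y)\coloneqq\frac{Z(x,y)}{\cosh y}-y\tanh y .
\]
Thus $\varphi_\Psi=k$. We call $Z$ a \emph{subsolution} if it is a locally uniform limit of $C^2$ functions satisfying
\begin{equation}\label{eq:sub}
 Z_{xx}+Z_{yy}-Z\ge2|Z_{xy}|,
\end{equation}
and if, on $\{x\ge0\}$, we have $Z\le\Psi$ and $\varphi_Z\le M(1+x+|y|)$ for some constant $M$.

The process $Y$ has variance rate $u^2$. To restore a unit rate, enlarge the space with a Brownian motion $W'$ independent of everything else, and set
\[
 \bar u\coloneqq\sqrt{1-u^2},\qquad \xi(t)\coloneqq B\int_0^t\bar u\,dr+W'(t),\qquad
 \widetilde Y(t)\coloneqq Y(t)+\int_0^t\bar u\,d\xi .
\]
Then $\widetilde Y(t)=y+Bt+\int_0^tu\,dW+\int_0^t\bar u\,dW'$. In particular, $\widetilde Y=Y$ for as long as $|u|=1$.

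\begin{Prop}\label{prop:ver}
Let $Z$ be a subsolution and $x\ge0$. Every admissible system with $\tau\le\tau_0$ and $\ex[\tau]<\infty$ satisfies
\begin{equation}\label{eq:ver}
 J\ge\varphi_Z(x,y)+\ex\big[(k-\varphi_Z)\big(X(\tau),\widetilde Y(\tau)\big)\big].
\end{equation}
In particular, $V\ge\varphi_Z$ on $\{x\ge0\}$.
\end{Prop}

\begin{proof}
Given $\fc(t)$, the likelihood ratio of the path of $\xi$ on $[0,t]$ between $B=1$ and $B=-1$ is $\exp(2\int_0^t\bar u\,d\xi)$. By \ref{S2} and the Bayes rule, the conditional mean of $B$ given $\fc(t)\vee\fc^\xi(t)$ is $\tanh\widetilde Y(t)$. In this larger filtration, $X$ and $\widetilde Y$ have drifts $u\tanh\widetilde Y$ and $\tanh\widetilde Y$, unit variance rates, and covariation rate $u$. For $Z$ of class $C^2$, It\^o's formula shows that $\varphi_Z(X(t),\widetilde Y(t))+t$ has drift
\begin{equation}\label{eq:drift}
 \frac{\frac12(Z_{xx}+Z_{yy}-Z)+uZ_{xy}}{\cosh y}
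\end{equation}
evaluated at $(X(t),\widetilde Y(t))$. This is non-negative under \eqref{eq:sub}.

Let $\tau_n$ be the minimum of $\tau$, $n$, and the exit time of $(X,\widetilde Y)$ from the ball of radius $n$. We obtain $\varphi_Z(x,y)\le\ex[\varphi_Z(X(\tau_n),\widetilde Y(\tau_n))+\tau_n]$, and this inequality passes to locally uniform limits. Since $\ex[\tau]<\infty$, the variable $\sup_{t\le\tau}(X(t)+|\widetilde Y(t)|)$ is integrable. The linear upper bound on $\varphi_Z$ and Fatou's lemma let us send $n\to\infty$.
\end{proof}

We also need a monotonicity property of the stopping region.

\begin{Lem}\label{lem:mono}
If $V(x,y)=k(x)$, then $V(x',y')=k(x')$ whenever $0\le x'\le x$ and $|y'|\le|y|$.
\end{Lem}

\begin{proof}
Condition \ref{S2} says that the conditional laws given $B=1$ and $B=-1$ have relative density $\exp(2\int_0^tu\,dX)$ on $\fc(t)$. This does not involve $p$. Mixing these two laws with other weights therefore gives admissible systems, whose cost is affine in $p$. So $V$ is concave in $p$ and symmetric about $p=\frac12$, hence non-increasing in $|y|$. It remains to treat $y'=y$.

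We argue as in \cite[Lemma 5.5]{GK}. Put $h=x-x'$, and suppose that a system started at $x'$, with $\tau\le\tau_0$, costs less than $k(x')$. By (A1) and \ref{A2}, the map $T\coloneqq k(k^{-1}(\cdot)+h)$ is concave and has slope at least $1$. Jensen's inequality gives
\[
 \ex[k(X(\tau)+h)]\le T\big(\ex[k(X(\tau))]\big)\le k(x)-\big(k(x')-\ex[k(X(\tau))]\big)<k(x)-\ex[\tau].
\]
The translated system then contradicts $V(x,y)=k(x)$.
\end{proof}

\section{The Boundary Curve}\label{sec:curve}

\subsection{The differential equation}

For $\eta>0$, define
\begin{gather*}
 \gamma_\pm(\eta)\coloneqq\coth\eta\pm\frac{\eta}{\sinh^2\eta},\qquad
 g(\eta)\coloneqq\gp\sinh\eta=\cosh\eta+\frac\eta{\sinh\eta},\\
 I(\eta)\coloneqq\int_\eta^\infty\frac{v\,dv}{\sinh v},\qquad
 \kb(\eta)\coloneqq\frac{\sinh\eta+I(\eta)}{\cosh\eta}.
\end{gather*}
We have $(\eta\coth\eta)'=\gm$, $g'=\gm\cosh\eta$ and $(\kb\cosh\eta)'=\gm\sinh\eta$. Moreover,
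\begin{equation}\label{eq:order}
 0<\gm<1<\kb<\gp,\qquad \gamma_\pm(\eta)=1+O(\eta e^{-2\eta})\quad\text{as }\eta\to\infty .
\end{equation}
For the inequalities involving $\kb$, note that $(\kb-1)\cosh\eta$ and $(\gp-\kb)\cosh\eta$ vanish at infinity, and have the negative derivatives $(\gm-1)\sinh\eta$ and $-2\eta/\sinh^3\eta$. Since $\kb'=(\gm-\kb)\tanh\eta$, the function $\kb$ decreases from $\kb(0)=\pi^2/4$ to $1$.

To allow a corner of $k$ at the origin, we use the completed graph
\[
 \Gamma\coloneqq\{(s,k'(s)):s>0,\ k'(s)\ge1\}\cup\{(0,\kappa):1\le\kappa\le k'(0+)\},
\]
with the convention $k''(0)=r(0)=+\infty$. There is $\varepsilon>0$ such that, on $\Gamma\cap\{\kappa\le1+\varepsilon\}$, the coordinate $s$ is a Lipschitz function of $\kappa\in[1,1+\varepsilon]$. This is clear if $k'(0+)>1$. Otherwise some $s_1$ has $k'(s_1)>1$ and $r(s_1)>0$, and \ref{A2} gives $k''\ge r(s_1)$ on the part of $\Gamma$ with $s\le s_1$.

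\begin{Prop}\label{prop:ode}
There is a unique locally Lipschitz curve $[0,\infty)\ni\eta\mapsto(s(\eta),\kappa(\eta))\in\Gamma$ such that $\kappa\le\kb$ and, almost everywhere,
\begin{equation}\label{eq:ode}
 (\kappa\cosh\eta)'+(\gp-\kappa)\sinh\eta\;s'=\gm\sinh\eta .
\end{equation}
Both $s$ and $\kappa$ are non-increasing, and
\begin{equation}\label{eq:int}
 (\kb-\kappa)\cosh\eta=\int_\eta^\infty\big(\gp(v)-\kappa(v)\big)\sinh v\;|s'(v)|\,dv=O(\eta^2e^{-3\eta})\quad\text{as }\eta\to\infty.
\end{equation}
Where $s=0$, we have $\kappa=\kb$. Where $s>0$, the function $s$ is of class $C^1$ and
\begin{equation}\label{eq:sprime}
 s'=-\frac{k'(s)-\gm}{k''(s)\coth\eta+\gp-k'(s)} .
\end{equation}
\end{Prop}

\begin{proof}
Parametrize $\Gamma$ by $\sigma=s+\kappa$. Then $s$ and $\kappa$ are non-decreasing Lipschitz functions of $\sigma$, whose derivatives satisfy $\dot s+\dot\kappa=1$. Equation \eqref{eq:ode} reads
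\[
 \kappa'\coth\eta+(\gp-\kappa)s'=\gm-\kappa<0 .
\]
Any solution therefore has $s',\kappa'\le0$ and $|\kappa'|\le\kb-\gm$. For large $\eta$, the Lipschitz property above gives $|s'|=O(\eta e^{-2\eta})$. Integration yields \eqref{eq:int}, and the last two assertions follow.

\emph{Existence.} For large $N$, start at $\eta=N$ from the point of $\Gamma$ with $\kappa=\kb(N)$. Solve, for increasing $\sigma$, the Carath\'eodory equation
\[
 \frac{d\eta}{d\sigma}=-\frac{\dot\kappa\coth\eta+\dot s\,(\gp(\eta)-\kappa)}{\kappa-\gm(\eta)} .
\]
As long as $\kappa<\gp$, the variable $\eta$ decreases and $d[(\kappa-\kb)\cosh\eta]=-(\gp-\kappa)\sinh\eta\,ds\le0$. So the bounds $\kappa\le\kb<\gp$ persist. Hence $|d\sigma/d\eta|\le(\pi^2/4)/\min\{1,\gp-\kb\}$, which is locally bounded on $[0,\infty)$ and independent of $N$. The solution thus reaches $\eta=0$. At any fixed $\eta$ with $\kb(\eta)\le1+\varepsilon$, the value of $\sigma$ is bounded uniformly in $N$. A subsequence converges locally uniformly, with weak-$*$ convergent derivatives, and its limit solves \eqref{eq:ode}.

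\emph{Uniqueness.} For two solutions, put
\[
 U\coloneqq(\kappa_2-\kappa_1)\cosh\eta+\sinh\eta\int_{s_1}^{s_2}(\gp-k'(t))\,dt .
\]
The two terms cannot have opposite signs, and $U(\infty)=0$. By \eqref{eq:ode}, $U'=\cosh\eta\int_{s_1}^{s_2}(\gm-k'(t))\,dt$. Hence $|U'|\le\vartheta|U|$, where $\vartheta$ is locally bounded on $(0,\infty)$ and, for large $\eta$, is a constant multiple of the integrable function $\kb-\gm$. Gronwall's inequality gives $U\equiv0$.
\end{proof}

\subsection{The tangent functions}

Functions of the form $a(x)+b\cosh y$ with $a''=a$ make the drift \eqref{eq:drift} vanish for \emph{every} control. We attach one of them to each point of the curve. With $s=s(\eta)$ and $\kappa=\kappa(\eta)$, let
\begin{gather*}
 a_\eta(x)\coloneqq\kappa\cosh\eta\,\sinh(x-s)-g(\eta)\cosh(x-s),\qquad
 b(\eta)\coloneqq k(s)+1+\eta\coth\eta,\\
 L_\eta(x,y)\coloneqq a_\eta(x)+b(\eta)\cosh y,\qquad
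 \zeta(\eta)\coloneqq s+\eta,\qquad
 Q(\eta)\coloneqq\kappa^2\cosh^2\eta-g(\eta)^2 .
\end{gather*}
These extend continuously to $\eta=0$. Direct substitution shows that $L_\eta=\Psi$ at $(s,\pm\eta)$, that $(a_\eta')^2-a_\eta^2\equiv Q(\eta)$, and that for $\eta>0$
\begin{equation}\label{eq:apex}
 a_\eta(\zeta)=-(\gp-\kappa)\sinh\eta\cosh\eta<0,\qquad
 a_\eta'(\zeta)=\kappa-(\gp-\kappa)\sinh^2\eta<\kappa .
\end{equation}
The purpose of equation \eqref{eq:ode} is to produce the first of the following identities.

\begin{Lem}\label{lem:id}
Almost everywhere, $b'=\gm+\kappa s'$ and
\begin{equation}\label{eq:dL}
 \partial_\eta L_\eta(x,y)=b'(\eta)\big[\cosh y-\cosh(x-\zeta(\eta))\big],\qquad Q'=2b'\,a_\eta(\zeta).
\end{equation}
Moreover, $Q(\eta)\to1$ as $\eta\to\infty$.
\end{Lem}

\begin{proof}
We have $\partial_\eta a_\eta(x)=[(\kappa\cosh\eta)'+gs']\sinh(x-s)-[g'+\kappa s'\cosh\eta]\cosh(x-s)$. By \eqref{eq:ode}, the brackets equal $b'\sinh\eta$ and $b'\cosh\eta$. This gives the first identity. The second follows by differentiating $(a_\eta')^2-a_\eta^2$ in $\eta$ and then setting $x=\zeta$. Finally, \eqref{eq:int} and $I(\eta)=2(\eta+1)e^{-\eta}+O(\eta e^{-3\eta})$ give $\kappa^2\cosh^2\eta=\sinh^2\eta+2\eta+2+o(1)$, whereas $g^2=\cosh^2\eta+2\eta+o(1)$.
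\end{proof}

The sign of $b'$ governs the whole problem. Define
\[
 R(\eta,K)\coloneqq\frac{\tanh\eta}{\gm}\Big(K-\frac{\gm\gp}{K}\Big),\qquad K\ge1.
\]
This is increasing in $K$, and $R(0+,K)=(3K^2-4)/(2K)$. In the interior of $\{s=0\}$ we have $b'=\gm>0$. On $\{s>0\}$, equation \eqref{eq:sprime} gives
\begin{equation}\label{eq:bprime}
 b'=\frac{\kappa\,\gm\coth\eta}{k''(s)\coth\eta+\gp-\kappa}\,\big(r(s)-R(\eta,\kappa)\big).
\end{equation}

\begin{Lem}\label{lem:convex}
For $q\ge0$, let $K_q(\eta)\coloneqq\sqrt{q+g(\eta)^2}/\cosh\eta$. Then $K_q$ is a strictly decreasing and strictly convex function of $\beta=1+\eta\coth\eta\in(2,\infty)$, with $dK_q/d\beta=-R(\eta,K_q(\eta))$.
\end{Lem}

\begin{proof}
The formula for the derivative follows from $d\beta/d\eta=\gm$ and $g'=\gm\cosh\eta$. Now $K_q$ is the Euclidean norm of $(\sqrt q\,\sech\eta,\ 1+2\eta/\sinh2\eta)$. It suffices to show that $\sech\eta$ and $2\eta/\sinh2\eta$ are strictly decreasing and strictly convex in $\beta$.

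We use two classical rules \cite{AVV}. If $f_1(0)=f_2(0)=0$, $f_2'>0$, and $f_1'/f_2'$ is strictly decreasing, then so is $f_1/f_2$. If two entire power series have positive coefficients on the same set of powers, and the ratio of these coefficients is strictly decreasing, then the ratio of the series is strictly decreasing on $(0,\infty)$. First,
\[
 -\frac{d\sech\eta}{d\beta}=\frac{\sinh^3\eta/\cosh^2\eta}{\sinh\eta\cosh\eta-\eta},
\]
and the ratio of the derivatives of numerator and denominator is $(\cosh^2\eta+2)/(2\cosh^3\eta)$, which is decreasing. Secondly, with $v=2\eta$,
\[
 -\frac{d}{d\beta}\,\frac{v}{\sinh v}=\frac{2(v\cosh v-\sinh v)}{(1+\cosh v)(\sinh v-v)}
 =\frac{2\sum_{n\ge1}2n\,v^{2n+1}/(2n+1)!}{\sum_{n\ge1}(4^n-2n)\,v^{2n+1}/(2n+1)!},
\]
and $2n/(4^n-2n)$ is decreasing in $n$.
\end{proof}

\subsection{Contact with the obstacle}

The next lemma is the key step. It reduces the two-dimensional obstacle inequality to an inequality on the axis $y=0$, and shows that the latter also controls the sign of $b'$.

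\begin{Lem}\label{lem:contact}
Fix $\eta>0$. Suppose that $Q(\eta)>0$ and that $L_\eta(x,0)\le k(x)$ for $0\le x\le\zeta(\eta)$. Then $L_\eta\le\Psi$ on $[0,\zeta]\times\R$. Equality holds at $(s,\pm\eta)$ and at no more than one other point, which must be of the form $(x,0)$ with $s<x<\zeta$. If $s>0$, then $r(s)>R(\eta,\kappa)$.
\end{Lem}

\begin{proof}
Write $a=a_\eta$ and $b=b(\eta)$. Since $Q>0$ and $a'(s)>0$, we have $a(x)=\sqrt Q\sinh(x-x_0)$ for some $x_0$. By \eqref{eq:apex}, $x_0>\zeta$. Let
\[
 G(\beta)\coloneqq\max_{y\in\R}\,(\beta\cosh y-y\sinh y).
\]
For $\beta\le2$, the maximum is attained only at $y=0$, and $G(\beta)=\beta$. For $\beta=1+v\coth v$ with $v>0$, it is attained only at $y=\pm v$; then $G(\beta)=g(v)$ and $G'(\beta)=\cosh v$. With $\beta(x)\coloneqq b-k(x)$, we have $\max_y(L_\eta-\Psi)(x,y)=a(x)+G(\beta(x))$. This has the same sign as $h(x)-x_0$, where
\[
 h(x)\coloneqq x+\arsinh\big(G(\beta(x))/\sqrt Q\,\big),\qquad h(s)=x_0 .
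\]

Define $\bar x$ by $\beta(\bar x)=2$. Since $0<\eta\coth\eta-1<\eta$ and $k'\ge1$ on $(s,\infty)$, we have $s<\bar x<\zeta$. On $[\bar x,\zeta]$, the hypothesis gives $L_\eta\le\Psi$, with strict inequality off the axis. In particular, $h(\bar x)\le x_0$.

On $(0,\bar x)$, regard $K_Q$ as a function of $\beta$. Then
\[
 h'(x)=-\frac{\Delta(\beta(x))}{K_Q(\beta(x))},\qquad
 \Delta(\beta)\coloneqq k'\big(k^{-1}(b-\beta)\big)-K_Q(\beta).
\]
By \ref{A2}, $k'\circ k^{-1}$ is concave, with derivative $r\circ k^{-1}$. So $\Delta$ is strictly concave by Lemma \ref{lem:convex}. At $\beta(s)$ we have $K_Q=\kappa$. Thus $\Delta(\beta(s))=0$ if $s>0$, and $\Delta(\beta(s)-)\ge0$ if $s=0$.

Since $h(\bar x)\le h(s)$, the function $\Delta$ must be positive somewhere on $(2,\beta(s))$. By strict concavity, it is positive on an interval $(\beta_1,\beta(s))$ with $\beta_1\ge2$, negative on $(2,\beta_1)$, and negative to the right of $\beta(s)$. If $s>0$, then also $0>\Delta'(\beta(s))=R(\eta,\kappa)-r(s)$. Consequently $h$ increases strictly on $[0,s]$, while on $[s,\bar x]$ it decreases strictly and may then increase strictly. It follows that $h<x_0$ on $[0,\bar x)\setminus\{s\}$.

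Finally, $k-L_\eta(\cdot,0)$ is non-negative and strictly convex on $[0,\zeta]$, because $a''=a<0$ there. By \eqref{eq:apex}, its derivative at $\zeta$ is positive. So it has at most one zero, and this lies in $[\bar x,\zeta)$.
\end{proof}

We can now define the critical level. With $\sup\varnothing=0$, let
\begin{equation}\label{eq:etastar}
 \eta_*\coloneqq\sup\big\{\eta>0:\ L_\eta(x,0)\ge k(x)\text{ for some }x\in[0,\zeta(\eta)]\big\},\qquad z_*\coloneqq\zeta(\eta_*).
\end{equation}

\begin{Prop}\label{prop:star}
We have $\eta_*<\infty$. On $(\eta_*,\infty)$ we have $Q>1$ and, almost everywhere, $0<b'\le\zeta'$ and $\zeta'\ge1-\gm$. For every $\eta\ge\eta_*$, the inequality $L_\eta\le\Psi$ holds on $[0,\zeta(\eta)]\times\R$. If $\eta_*>0$, there is a unique $x_*\in[0,z_*]$ with $L_{\eta_*}(x_*,0)=k(x_*)$, and $s(\eta_*)<x_*<z_*$.
\end{Prop}

\begin{proof}
Let $\eta$ be large and $x\in[0,\zeta]$, and put $m=\zeta-x$. As in the last proof, $-a_\eta(x)\ge\sqrt Q\sinh m$. Hence
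\[
 k(x)-L_\eta(x,0)\ge k(x)-k(s)-\eta-2+\sqrt Q\sinh m .
\]
For $m\ge\eta/2$, the last term dominates. For $m\le\eta/2$, the assumption $\sup k'>1$ gives $k(x)-k(s)\ge\eta-m+\delta\eta$ with a fixed $\delta>0$. The right-hand side is then at least $\delta\eta-2-|1-\sqrt Q|\,\eta/2$. Since $Q\to1$, it is positive for large $\eta$. So $\eta_*<\infty$.

At almost every $\eta>\eta_*$ with $Q(\eta)>0$, Lemma \ref{lem:contact} and \eqref{eq:bprime} give $b'>0$. Then $Q'<0$, by \eqref{eq:apex} and \eqref{eq:dL}. As $Q(\infty)=1$, it follows that $Q>1$ throughout $(\eta_*,\infty)$. Next, $0<b'=\gm+\kappa s'\le\gm+s'$ yields both bounds on $\zeta'=1+s'$. The remaining claims follow from Lemma \ref{lem:contact} and continuity.
\end{proof}

When $\eta_*=0$, we put $x_*\coloneqq z_*=s(0)$.

\section{Structure of the Solution}\label{sec:structure}

\subsection{Notation and overview}

By Proposition \ref{prop:star}, $\zeta$ is an increasing bijection from $[\eta_*,\infty)$ onto $[z_*,\infty)$. Define $A$ on $[z_*,\infty)$ by $A(\zeta(\eta))\coloneqq L_\eta(\zeta(\eta),0)$. By \eqref{eq:dL}, $A'(\zeta)=a_\eta'(\zeta)$. Explicitly,
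\begin{equation}\label{eq:A}
 A(\zeta)=k(s)+\kappa\sinh\eta\cosh\eta-\sinh^2\eta,\qquad
 A'(\zeta)=\kappa\cosh^2\eta-\sinh\eta\cosh\eta-\eta .
\end{equation}
We introduce the \emph{stopping curve} and the \emph{diamond},
\[
 \mathcal B\coloneqq\{(s(\eta),\pm\eta):\eta\ge\eta_*\},\qquad
 \mathcal D\coloneqq\{(x,y):x-|y|\ge x_*,\ x+|y|\le z_*\},
\]
and use the convention $\sgn0=1$.

\begin{Th}\label{th:main}
Let $x\ge0$, $y\in\R$ and $z=x+|y|$.
\begin{enumerate}[label=\textbf{\textup{(\roman*)}}]
\item Suppose that $z\ge z_*$, and let $\eta\ge\eta_*$ solve $\zeta(\eta)=z$. If $|y|\ge\eta$, then $V(x,y)=k(x)$. If $|y|<\eta$, then
\begin{equation}\label{eq:outer}
 V(x,y)=A(z)-A'(z)\tanh|y|-y\tanh y<k(x),
\end{equation}
and it is optimal to use $u=-\sgn Y$ and to stop when $(X,Y)$ first hits $\mathcal B$.
\item If $\eta_*=0$, then $V(x,y)=k(x)$ for $z<z_*$. Thus the stopping region is $\{x\le s(|y|)\}$, the function $V$ is determined everywhere, and certainty equivalence holds everywhere.
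\item If $\eta_*>0$ and $(x,y)\in\mathcal D$, then
\[
 V(x,y)=b(\eta_*)+\frac{a_{\eta_*}(x)}{\cosh y}-y\tanh y .
\]
It is optimal to use $u=+\sgn Y$ until either $(X,Y)=(x_*,0)$ or $X+|Y|=z_*$. In the first case one stops; in the second one continues as in \textup{(i)}.
\item If $\eta_*>0$, $(x,y)\in\mathcal D$ and $x_*<z<z_*$, then certainty equivalence fails at $(x,y)$. Moreover, every optimal system has $uXY>0$ on a subset of $\{t<\tau\}$ of positive $dt\otimes\pr$ measure.
\end{enumerate}
\end{Th}

The next three subsections prove this theorem.

\subsection{The lower bound}

Put $C(\zeta(\eta))\coloneqq b'(\eta)/\zeta'(\eta)$ for $\eta>\eta_*$, and $C\coloneqq0$ on $(-\infty,z_*]$. Then $0\le C\le1$. Define
\begin{equation}\label{eq:Z}
 Z(x,y)\coloneqq L_{\eta_*}(x,y)+\int_{z_*}^{x+|y|}\big[\cosh y-\cosh(x-t)\big]\,C(t)\,dt,\qquad\varphi\coloneqq\varphi_Z .
\end{equation}
By \eqref{eq:dL}, we have $Z(x,y)=L_\eta(x,y)$, where $\eta\ge\eta_*$ solves $\zeta(\eta)=\max\{x+|y|,z_*\}$. So $\varphi$ is given by the expressions in parts (i) and (iii) of the theorem, on the respective regions.

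\begin{Prop}\label{prop:Z}
The function $Z$ is a subsolution. It equals $\Psi$ on $\mathcal B$ and at $(x_*,0)$. If $\eta_*>0$, these are the only points of $\{x\ge0\}$ at which $Z=\Psi$.
\end{Prop}

\begin{proof}
Choose continuous $C_n\ge0$ converging to $C$ in $L^1_{\rm loc}$, and define $Z^n$ by \eqref{eq:Z} with $C_n$ in place of $C$. Then $Z^n\to Z$ locally uniformly. The integrand vanishes at $t=x+|y|$, so the first derivatives of $Z^n$ contain no boundary terms. A second differentiation shows that $Z^n\in C^2(\R^2)$, with
\begin{equation}\label{eq:Zn}
 Z^n_{xx}+Z^n_{yy}-Z^n=2C_n(x+|y|)\sinh|y|,\qquad Z^n_{xy}=C_n(x+|y|)\sinh y .
\end{equation}
Hence \eqref{eq:sub} holds for $Z^n$. Next, $a_\eta<0$ on $[0,\zeta(\eta)]$, so $\varphi\le b(\eta)\le k(s(0))+2+\max\{x+|y|,z_*\}$ on $\{x\ge0\}$. The inequality $Z\le\Psi$ and the cases of equality come from Lemma \ref{lem:contact} and Proposition \ref{prop:star}.
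\end{proof}

Proposition \ref{prop:ver} now gives $V\ge\varphi$, and so $V=k$ on $\mathcal B$. By Lemma \ref{lem:mono}, $V(x,y)=k(x)$ whenever $|y|\ge\eta_*$ and $x\le s(|y|)$, that is, whenever $|y|\ge\eta_*$ and $z\le\zeta(|y|)$. This proves the stopping assertions in (i) and (ii).

\subsection{Attainment}

Let $\widehat W$ be a Brownian motion independent of $B$. Put $Y(t)=y+Bt+\widehat W(t)$, and let $\mathbb F$ be the augmented filtration of $Y$. For any $\mathbb F$-progressive $u$ with values $\pm1$, set $X=x+\int_0^\cdot u\,dY$. Then \ref{S1} holds with $W=\int_0^\cdot u\,d\widehat W$, and \ref{S2} holds because $Y=y+\int_0^\cdot u\,dX$. The strategies in the theorem therefore define admissible systems. Tanaka's formula reads $d|Y|=\sgn Y\,dY+d\ell$, where $\ell$ increases only when $Y=0$.

In case (i) we have $u=-\sgn Y$, so $X+|Y|=z+\ell$. Until it hits $\mathcal B$, the process stays in the set
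\[
 \mathcal O\coloneqq\{(\zeta(\eta)-|v|,\,v):\eta\ge\eta_*,\ |v|\le\eta\}.
\]
In case (iii) we begin with $u=\sgn Y$, so $X-|Y|=x-|y|-\ell$. The process can leave $\mathcal D$ only through $(x_*,0)$, or through the edges on which $X+|Y|=z_*$. These edges lie in $\mathcal O$, because $x_*>s(\eta_*)$.

In both cases, $\varphi(X(t),Y(t))+t$ is a local martingale up to the prescribed stopping time $\tau$. Indeed, on $\mathcal D$ we have $Z=L_{\eta_*}$, for which \eqref{eq:drift} vanishes. When $u=-\sgn Y$, the drift \eqref{eq:drift} vanishes for each $Z^n$ by \eqref{eq:Zn}, and we may let $n\to\infty$ after localization.

The function $\varphi$ is bounded on $\mathcal D$, and bounded below on $\mathcal O$. To see the latter, note that $Q\ge1$ and \eqref{eq:apex} give $|a_\eta(\zeta)|<a_\eta'(\zeta)\le\kappa\le\pi^2/4$, so that on $\mathcal O$
\[
 \varphi=b(\eta)+a_\eta(\zeta)-a_\eta'(\zeta)\tanh|y|-y\tanh y\ge b(\eta)-\pi^2/2-\eta\ge-\pi^2/2 .
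\]
Localization and Fatou's lemma now give first $\ex[\tau]<\infty$, and then
\[
 J=\ex\big[\varphi(X(\tau),Y(\tau))+\tau\big]\le\varphi(x,y).
\]
Here we used $\varphi=k$ at the stopping points. Hence $V=\varphi$ on $\mathcal O\cup\mathcal D$, and the strategies are optimal. The strict inequality in \eqref{eq:outer} follows from Lemma \ref{lem:contact}. This proves (i)--(iii).

\subsection{Failure of certainty equivalence}

Let $(x,y)$ be as in (iv), and put $z_1=(z+z_*)/2$. By Proposition \ref{prop:Z}, there is $\delta>0$ such that $k-\varphi\ge\delta$ on the compact set
\[
 \mathcal K\coloneqq\{(x',y'):x'\ge0,\ z\le x'+|y'|\le z_1\}.
\]
Take any certainty-equivalent system with $\tau\le\tau_0$ and $\ex[\tau]<\infty$. Setting $u=1$ after $\tau$, we may regard $Y=\widetilde Y$ as a Brownian motion with drift $B$ for all time. Since $Y$ spends no time at zero, we have $u=-\sgn Y$ almost everywhere before $\tau$. So $X+|Y|=z+\ell$ on $[0,\tau]$.

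Let $E$ be the event that $|Y|$ reaches $z_1$ before $\ell$ reaches $z_1-z$. Its probability is positive, and is the same for all such systems. On $E$, the time $\tau$ must come before $|Y|$ reaches $z_1$, since otherwise $X$ would become negative before $\tau$. Thus $(X(\tau),Y(\tau))\in\mathcal K$ on $E$, and \eqref{eq:ver} gives
\[
 J\ge V(x,y)+\delta\,\pr(E).
\]
So certainty equivalence fails at $(x,y)$.

Now take any optimal system. By \eqref{eq:ver} and Proposition \ref{prop:Z}, the variable $\widetilde Y(\tau)$ almost surely avoids the interval $(0,\eta_*)$. But conditionally on $\fc(\infty)\vee\sigma(B)$, it is Gaussian with variance $\int_0^\tau(1-u^2)\,dt$. This variance must therefore vanish, so $|u|=1$ almost everywhere before $\tau$. As the system cannot be certainty-equivalent, $uXY>0$ on a set of positive measure. The proof of Theorem \ref{th:main} is complete.\qed

\section{Back to the Original Question}\label{sec:back}

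The whole half-line $y=0$ is covered by the results above.

\begin{Cor}\label{cor:fair}
Let $p=\frac12$. Then
\[
 V(x,0)=\begin{cases}
 k(x),&0\le x\le x_*,\\
 b(\eta_*)+a_{\eta_*}(x),&x_*<x<z_*,\\
 A(x),&x\ge z_* .
 \end{cases}
\]
Certainty equivalence fails precisely on the middle interval, which is nonempty if and only if $\eta_*>0$.
\end{Cor}

\begin{proof}
Use Theorem \ref{th:main} for $x\ge x_*$, and Lemma \ref{lem:mono} for $x<x_*$.
\end{proof}

It remains to decide when $\eta_*=0$. This can be read off from the endpoint $(s_0,\kappa_0)\coloneqq(s(0),\kappa(0))$ of the curve. Recall the convention $k''(0)=+\infty$.

\begin{Th}\label{th:test}
The following are equivalent.
\begin{enumerate}[label=\textbf{\textup{(\alph*)}}]
\item Certainty equivalence holds for every position and every prior.
\item Certainty equivalence holds for every position when $p=\frac12$.
\item $\eta_*=0$.
\item $\displaystyle 4\le\kappa_0^2\le\frac{4+2k''(s_0)}3$.
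\end{enumerate}
When these conditions hold, in fact $\kappa_0^2\ge5$.
\end{Th}

\begin{proof}
Theorem \ref{th:main} shows that (a), (b) and (c) are equivalent. Put $q\coloneqq Q(0)=\kappa_0^2-4$. Condition (d) says that $q\ge0$ and $r(s_0)\ge R(0+,\kappa_0)$.

Assume (c). Proposition \ref{prop:star} gives $q\ge1$, so $\kappa_0^2\ge5$. If $s_0>0$, we let $\eta\downarrow0$ in the inequality $r(s)>R(\eta,\kappa)$ of Lemma \ref{lem:contact}. This proves (d).

Assume (d). \emph{We show first that $b'>0$ almost everywhere.} This is clear on $\{s=0\}$, which is a half-line or empty. On the interval $\{s>0\}$, assumption \ref{A2} and Lemma \ref{lem:convex} give, for $\eta>0$,
\begin{equation}\label{eq:chain}
 r(s(\eta))\ge r(s_0)\ge R(0+,\kappa_0)>R(\eta,K_q(\eta)).
\end{equation}
Combining this with \eqref{eq:apex}, \eqref{eq:dL} and \eqref{eq:bprime}, we obtain
\[
 Q'\le2\kappa\gm\cosh^2\eta\,\big(R(\eta,\kappa)-R(\eta,K_q)\big)^+ .
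\]
For $\eta$ in a bounded interval, $R$ is increasing and uniformly Lipschitz in $K\ge1$. Also $(\kappa^2-K_q^2)\cosh^2\eta=Q-q$. So $Q'\le M(Q-q)^+$ there, for some constant $M$. Gronwall's inequality gives $Q\le q$, that is, $\kappa\le K_q$. Now \eqref{eq:chain} yields $r(s)>R(\eta,\kappa)$, and $b'>0$ by \eqref{eq:bprime}.

It follows that $\zeta$ is strictly increasing on $[0,\infty)$, and by \eqref{eq:dL} that $\eta\mapsto L_\eta(x,0)$ is strictly decreasing. Fix $\eta>0$. For $0\le x\le s_0$,
\[
 L_\eta(x,0)<L_0(x,0)=k(s_0)+\kappa_0\sinh(x-s_0)+2-2\cosh(x-s_0)\le k(s_0)+\kappa_0(x-s_0)\le k(x).
\]
For $s_0<x\le\zeta(\eta)$, write $x=\zeta(v)$ with $0<v\le\eta$. Then $L_\eta(x,0)\le L_v(\zeta(v),0)$. The last expression equals $k(s_0)$ at $v=0$. By \eqref{eq:apex} and \eqref{eq:dL}, its derivative in $v$ is $a_v'(\zeta)\zeta'<\kappa\zeta'\le k'(\zeta)\zeta'$. Hence it is smaller than $k(x)$. The set in \eqref{eq:etastar} is therefore empty, and (c) holds.
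\end{proof}

\section{Examples}\label{sec:examples}

We restore the running cost $c>0$, and apply the preceding results to $k/c$.

\subsection{Linear cost, and the fastest way to the origin}

\begin{Cor}\label{cor:lin}
Let $k(x)=\alpha|x|$. Certainty equivalence fails somewhere if and only if
\[
 1<\alpha/c<\pi^2/4 .
\]
If $\alpha/c\le1$, it is optimal to stop at once. If $\alpha/c\ge\pi^2/4$, it is optimal to use $u=-\sgn(XY)$ until $X$ hits the origin, and $V/c$ is given by the formula in \eqref{eq:outer} with $A(z)=I(z)\sinh z$.
\end{Cor}

\begin{proof}
The case $\alpha/c\le1$ was settled in Section \ref{sec:model}. If $\alpha/c\ge\pi^2/4$, the curve is $s\equiv0$, $\kappa=\kb$. The test (d) is passed, and \eqref{eq:A} gives $A(z)=I(z)\sinh z$. In the remaining range, $s_0=0$ is impossible, since it would force $\kappa_0=\pi^2/4>\alpha/c$. So $k''(s_0)=0$, and the two inequalities in (d) are incompatible.
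\end{proof}

In particular, for a fair prior, the smallest expected time in which the particle can be brought from $x>0$ to the origin is
\[
 \sinh x\int_x^\infty\frac{v\,dv}{\sinh v}=x+1+o(1),\qquad x\to\infty .
\]
With $B$ known it would be $x$. Ignorance of the gain thus costs, asymptotically, exactly one unit of time.

The intermediate regime is explicit as well. There $r=0$ on $(0,\infty)$, while $R(\eta,\kappa)>0$ for $\eta>\eta_*$ by Lemma \ref{lem:convex} and Proposition \ref{prop:star}. Lemma \ref{lem:contact} then forces $s=0$ on $[\eta_*,\infty)$. So $A(z)=I(z)\sinh z$ for $z\ge z_*$, and $z_*$ is the largest $z$ for which the graph of
\[
 x\longmapsto1+z\coth z+\big(\sinh z+I(z)\big)\sinh x-g(z)\cosh x,\qquad0\le x\le z,
\]
meets the line $\alpha x/c$. For $z=z_*$, the point of contact is $x_*$, and this function equals $V(x,0)/c$ on $[x_*,z_*]$.

\subsection{Quadratic cost}

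\begin{Cor}\label{cor:quad}
Let $k(x)=x^2$. There is $c_*\in[0.28,\,4/11]$ such that certainty equivalence holds everywhere if and only if $c\le c_*$.
\end{Cor}

\begin{proof}
Put $\lambda=2/c$, so that $s=\kappa/\lambda$, and write $\kappa_0=\kappa_0(\lambda)$. The test is $12\le3\kappa_0^2\le4+2\lambda$. When it is passed we have $\kappa_0^2\ge5$, and hence $\lambda\ge11/2$. On the other hand, $(\gp-\kappa)\sinh v\le g(v)-\sinh v\le2$, so \eqref{eq:int} gives $0\le\pi^2/4-\kappa_0\le2(\kappa_0-1)/\lambda$. For $\lambda\ge50/7$, this yields $\kappa_0\ge2$ and $3\kappa_0^2\le3\pi^4/16<4+2\lambda$. So the test is passed for $c\le0.28$. It remains to show that the set of $\lambda$ that pass is a closed half-line.

Let $\kappa_1,\kappa_2$ be the solutions for $\lambda_1<\lambda_2$, and put
\[
 U\coloneqq(\kappa_2-\kappa_1)\cosh\eta+\frac{\sinh\eta}{\lambda_1}\int_{\kappa_1}^{\kappa_2}(\gp-t)\,dt .
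\]
Then $U$ has the sign of $\kappa_2-\kappa_1$, with $|U|\ge|\kappa_2-\kappa_1|\cosh\eta$ and $U(\infty)=0$. By \eqref{eq:ode},
\[
 -U'=\frac{\cosh\eta}{\lambda_1}\int_{\kappa_1}^{\kappa_2}(t-\gm)\,dt+F,\qquad
 F\coloneqq\Big(\frac1{\lambda_1}-\frac1{\lambda_2}\Big)(\gp-\kappa_2)\sinh\eta\;|\kappa_2'| .
\]
The first term equals $\vartheta U$ with $0\le\vartheta\le(\kb-\gm)/\lambda_1$, and
\[
 \int_0^\infty(\kb-\gm)\,d\eta=1-\log2+\int_0^\infty\frac{I(\eta)}{\cosh\eta}\,d\eta\le1-\log2+\frac{\pi^3}8<4.2 .
\]
By \eqref{eq:int}, $\int_0^\infty F\,d\eta=(\lambda_2/\lambda_1-1)(\pi^2/4-\kappa_0(\lambda_2))$. Solving the linear equation for $U$, we obtain
\[
 0\le\kappa_0(\lambda_2)-\kappa_0(\lambda_1)\le\frac{e^{4.2/\lambda_1}}{\lambda_1}\Big(\frac{\pi^2}4-\kappa_0(\lambda_2)\Big)(\lambda_2-\lambda_1).
\]
In particular, $\kappa_0(\cdot)$ is continuous and non-decreasing. If $\lambda_1$ passes the test, then $\lambda_1\ge11/2$ and $\kappa_0(\lambda_2)\ge\sqrt5$, so the right-hand side is at most $(\lambda_2-\lambda_1)/10$. Therefore
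\[
 3\kappa_0(\lambda_2)^2-3\kappa_0(\lambda_1)^2\le\frac{3\pi^2}{20}(\lambda_2-\lambda_1)<2(\lambda_2-\lambda_1),
\]
and $\lambda_2$ passes as well.
\end{proof}

\section{Open Problems}\label{sec:open}

Three questions remain. The first is to find $V$ on the bounded set
\[
 \{x\ge0,\ y\ne0,\ x+|y|<z_*,\ x-|y|<x_*\}
\]
when $\eta_*>0$. There we know only that $V\ge\varphi$, and that the stopping region has the shape described in Lemma \ref{lem:mono}. We expect the sign of the optimal control to change along curves that leave the upper and lower corners of $\mathcal D$, but have not proved this.

The second is to add a running cost of control, as in \cite{BGK}. Intermediate values of $|u|$ may then be optimal, and the reduction to the two diagonals is lost.

The third is to allow a general prior on the gain. The accumulated information $\int_0^tu^2\,dr$ then becomes an additional state variable, and it would be interesting to know whether a test like that of Theorem \ref{th:test} survives.

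\end{document}
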